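\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\quo}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Semisimple group actions in dimensions four and five]{Linearizable and nonlinearizable actions of semisimple groups on $\A^4_k$ and $\A^5_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

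\begin{abstract}
We study the linearization problem for connected semisimple groups over an arbitrary field $k$ of characteristic zero.
(1) The Linearization Theorem ({\it Theorem\,\ref{linearization}}) shows that all actions on $\A^n_k$ with $n\le 4$ are linearizable over $k$, answering a question of Freudenburg. It also gives cancellation for fourfolds which carry a nontrivial action.
(2) The Twisting Theorem ({\it Theorem\,\ref{twisting}}) builds an action of $SL_1(H)$ on $\A^5_k$ from a quaternion algebra $H$ and a projective $H[q,s]$-module of rank one. The action is linearizable exactly when the module is free.
(3) The Classification Theorem ({\it Theorem\,\ref{classification}}) shows that, for a division algebra $H$, this construction gives every faithful action of $SL_1(H)$ on $\A^5_k$, and it determines the conjugacy classes.
Consequently, over $\R$, number fields and $p$-adic fields, the least dimension of a nonlinearizable action of a connected semisimple group is five. In particular, $SU(2)$ has families of pairwise nonconjugate polynomial actions on $\R^5$ with arbitrarily many parameters, all of which become linear over $\C$.
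\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
The ground field $k$ of this paper has characteristic zero and is otherwise arbitrary. When $k$ is algebraically closed, Kraft and Popov \cite{KP} and Panyushev \cite{Pan} proved that actions of connected semisimple groups on $\A^3_k$ and $\A^4_k$ are linearizable. Freudenburg \cite{Fre} removed the hypothesis on $k$ for actions of $SL_2$ on $\A^3_k$. His Question 9.3 asks whether it can be removed in dimension four, both for $SL_2$ and for its $k$-forms. He points to the nonlinearizable circle actions on $\R^4$ as a reason to suspect the real forms of $SL_2$.

We show that the answer is yes for every connected semisimple group, and that the suspected counterexamples appear one dimension higher.

The Linearization Theorem ({\it Theorem\,\ref{linearization}}) treats dimension at most four. It does not assume that the underlying variety is an affine space, and so it has the following consequence ({\it Corollary\,\ref{cancellation}}).
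\begin{quotation}
{\it If $X\times\A^m_k\cong\A^{4+m}_k$ and a connected semisimple group acts nontrivially on $X$, then $X\cong\A^4_k$.}
\end{quotation}
The analogous statement for $SL_2$-threefolds, with $m=1$ and $k$ algebraically closed, is \cite{Fre}, Theorem 6.6. For fourfolds the group action cannot be dropped, by the recent counterexamples to cancellation in \cite{OAI,ADWW}. We also find that the cylinder over the Russell cubic has a nontrivial $SL_2$-action if and only if it is $\A^4_k$. Thus Question 9.4 of \cite{Fre}, recently highlighted by Poloni \cite{Pol}, is equivalent to the cancellation problem which it was meant to weaken.

In dimension five, let $H$ be a quaternion division algebra over $k$. The group $SL_1(H)$ of elements of norm one is a $k$-form of $SL_2$. Ojanguren and Sridharan \cite{OS} discovered that $H[q,s]$ has projective modules $P$ of rank one which are not free; see also \cite{PS,KPS}. Such a module carries a norm form $\eta$, and the equation $\eta=q$ defines a five-dimensional $SL_1(H)$-variety in the total space of $P$. It is easy to see that this variety is a form of $\A^5$. The point of the Twisting Theorem ({\it Theorem\,\ref{twisting}}) is that the form is always trivial, although the action remembers $P$. The Classification Theorem ({\it Theorem\,\ref{classification}}) says that there are no other faithful actions of $SL_1(H)$ on $\A^5_k$. Together with the examples of {\it Section\,\ref{examples}}, these results give ({\it Corollary\,\ref{threshold}}):
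\begin{quotation}
{\it If $k$ admits a quaternion division algebra, then every action of every connected semisimple $k$-group on $\A^n_k$ is linearizable if and only if $n\le 4$.}
\end{quotation}

The first nonlinearizable actions are due to Schwarz \cite{Sch}, and they include an action of $SL_2$ on $\C^7$. Knop \cite{Knop} extended them to all semisimple groups. Multiplying a fourfold from \cite{OAI,ADWW} by the standard representation of $SL_2$ gives an example in dimension six. We know of no example in the literature of dimension five for a connected semisimple group, over any field of characteristic zero. For forms of $\G_m$, actions on $\A^3_k$ are linearizable by Koras and Russell \cite{KR}. Actions on $\A^4_k$ which are linearizable only after a field extension were found by Freudenburg and Moser-Jauslin \cite{FMJ}; see also \cite{Win,MJ}.

The proof of the Twisting Theorem replaces the norm of $H$ by a determinant which is congruent to it modulo the square of a polynomial in $s$. That such a change of data need not change a modification of affine space is an idea familiar from the work of Asanuma \cite{Asa}. We then multiply a matrix by a function of its own determinant, as in Anick's automorphism (see \cite{Book}).

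Two limits of these results should be stated. The construction needs a nonsplit algebra, so it gives no nonlinearizable action over $\C$. And we do not decide whether the cylinder over the Russell cubic is $\A^4_k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{prelims}
\subsection{Notation}
We fix an algebraic closure $\bar k$ of $k$, and write $A^{[n]}$ for a polynomial ring in $n$ variables over a ring $A$. Extension of scalars is indicated by a subscript. A {\bf form} of $\A^n$ is a $k$-variety $X$ with $X_{\bar k}\cong\A^n_{\bar k}$. Representations are identified with the underlying affine spaces. The irreducible representation of $SL_2$ of dimension $d+1$ is $V_d$.

Let a reductive group $G$ act on an affine variety $X$, with quotient $X\quo G=\Spec k[X]^G$. The action is {\bf linearizable} if $X$ is equivariantly isomorphic over $k$ to a representation. For a representation $W$, the {\bf module of covariants}
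\[
\Mor_G(X,W)=(k[X]\otimes W)^G
\]
consists of the equivariant morphisms $X\to W$. It is a finitely generated module over $\End_G(W)\otimes k[X]^G$. Its formation commutes with field extensions and with flat base change on $X\quo G$.

\subsection{The affine plane}
\begin{theorem}\label{plane} The following statements hold.
\begin{itemize}
\item[{\bf (a)}] {\rm (Kambayashi \cite{Kam})} If $n\le 2$, every form of $\A^n$ is isomorphic to $\A^n_k$.
\item[{\bf (b)}] {\rm (Abhyankar, Moh and Suzuki \cite{AM,Suz})} If $f\in k^{[2]}$ and $k^{[2]}/(f)\cong k^{[1]}$, then $f$ is a variable.
\item[{\bf (c)}] {\rm (Seshadri \cite{Ses})} Finitely generated projective modules over $k^{[2]}$ are free.
\item[{\bf (d)}] {\rm (Fujita, Miyanishi and Sugie \cite{Fuj79,MS})} A smooth factorial complex affine surface which is dominated by an affine space is isomorphic to $\A^2_\C$.
\end{itemize}
\end{theorem}
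Here ``dominated by an affine space'' means that there is a dominant morphism from some affine space. This forces constant units and logarithmic Kodaira dimension $-\infty$, which are the usual hypotheses in (d).

\subsection{Cells}\label{cells}
\begin{definition}
An affine $k$-variety $X$ is a {\bf cell} if there are a finitely generated subfield $k_0\subset k$, a model $X_0$ of $X$ over $k_0$, and an embedding $k_0\to\C$, such that $(X_0)_\C$ is smooth, contractible and dominated by an affine space.
\end{definition}
If $X\times\A^m_k$ is a form of an affine space for some $m\ge0$, then $X$ is a cell. A smooth contractible complex affine variety is factorial and has constant units \cite{Fuj82}.

We may enlarge $k_0$, and extend its embedding, so that a given group and a given action on $X$ are defined over $k_0$. In proving the theorems about cells below, we may therefore assume that $\bar k\subset\C$ and that $X_\C$ has the three listed properties. An equivariant isomorphism of $X_\C$ with a representation then specializes to one over $\bar k$, by the Nullstellensatz.

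\subsection{Complex group actions}
Let a reductive group $G$ act on a smooth complex affine variety $X$. We use the following consequences of Luna's slice theorem \cite{Luna}.
\begin{enumerate}
\item $X^G$ is smooth, with tangent space $(T_xX)^G$ at $x$. The representation $T_xX$ is constant on each component of $X^G$, and $\dim T_xX\quo G=\dim X\quo G$.
\item If $X\quo G$ is a point, then $X$ is a vector bundle over the closed orbit. If $X$ is also contractible, this orbit is a point and $X$ is a representation.
\item Suppose that closed orbits in $X$ and in a second smooth affine $G$-variety $X'$ have the same {\bf type}, meaning the same stabilizer and slice representation. Then their images in $X\quo G$ and $X'\quo G$ have a common affine \'etale neighborhood $U$ over which the pullbacks of $X$ and $X'$ are equivariantly isomorphic.
\end{enumerate}
We also use Smith theory \cite{Bre}. The fixed locus of a torus on an acyclic variety is acyclic. The fixed locus of a group of prime order $p$ on a $\Z/p$-acyclic variety is $\Z/p$-acyclic. In particular, these loci are nonempty and connected.

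\begin{theorem}\label{KS} {\rm (Kraft and Schwarz \cite{KS})} A smooth acyclic complex affine $SL_2$-variety with one-dimensional quotient is equivariantly isomorphic to a representation.
\end{theorem}

\begin{theorem}\label{KPP} {\rm (Kraft and Popov \cite{KP}, Panyushev \cite{Pan})} Actions of connected semisimple groups on $\A^n_\C$ are linearizable for $n\le4$.
\end{theorem}

\subsection{Classical covariants}
The next lemma is contained in the first fundamental theorems for the classical groups \cite{Weyl}.

\begin{lemma}\label{FFT} Let $k=\bar k$, and let $W$ be one of the following representations.
\begin{itemize}
\item[{\bf (a)}] The standard representation of $SL_2$, $SL_3$, $SL_4$ or $Sp_4$, or the sum of the two standard representations of $SL_2\times SL_2$.
\item[{\bf (b)}] The standard representation of $SO_3$ or $SO_4$, or two copies of the standard representation of $Sp_{2l}$, $l\ge1$.
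\end{itemize}
Then $k[W]^G=k$ in case {\rm (a)}, and $k[W]^G=k[\delta]$ for a quadratic form $\delta$ in case {\rm (b)}. In both cases, the identity map is a basis of $\Mor_G(W,W)$ over $\End_G(W)\otimes k[W]^G$.
\end{lemma}
Case (b) includes the $SL_2$-representations $V_2$ and $V_1^2=V_1\oplus V_1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Linearization Theorem}

\begin{theorem}\label{linearization} {\bf (Linearization Theorem)} Let $X$ be a cell over $k$ of dimension at most four. Every nontrivial action of a connected semisimple $k$-group on $X$ is linearizable.
\end{theorem}

The proof rests on four lemmas. The first two work over $\C$, and the other two provide the descent to $k$.

\subsection{Complex cells}

\begin{lemma}\label{local-global} Let $G=SL_2(\C)$ act on a smooth contractible affine variety $X$ which is dominated by an affine space. Let $V$ be one of
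\[
V_1\oplus V_0^2\,,\quad V_2\oplus V_0\,,\quad V_1^2\oplus V_0\,.
\]
Assume that each closed orbit of $X$ has the type of a closed orbit of $V$. In the last two cases, assume also that $X^G\cong\A^1_\C$. Then $X\cong V$ equivariantly.
\end{lemma}

\begin{proof}
Write $V=W\oplus V^G$ with $W=V_d^e$, and let $\rho:X\to S=X\quo G$ be the quotient morphism. By the slice theorem, $S$ is covered by \'etale neighborhoods $U$ which are also \'etale over $V\quo G=\A^2_\C$, and over which $X$ and $V$ agree. So $S$ is a smooth surface. It is factorial because $X$ is factorial with constant units and $G$ is connected and semisimple. By {\it Theorem\,\ref{plane}(d)}, $S\cong\A^2_\C$.

By {\it Lemma\,\ref{FFT}}, the module $\Mor_G(X,V_d)$ becomes free of rank $e$ over each $U$. It is therefore projective, and hence free. A basis defines an equivariant morphism $\phi:X\to W$. Over $U$, the map $\phi$ is the projection to $W$ multiplied by some $\gamma\in GL_e(\C[U])$.

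If $W=V_1$, it follows that $(\phi,\rho):X\to W\times S$ is an isomorphism over each $U$, and so is an isomorphism.

In the other two cases, put $f=\delta\circ\phi\in\C[S]$. The pullback of $X$ to $U$ is defined in $W\times U$ by $\delta=f_U$, where $f_U:U\to\A^1_\C$ is smooth. The matrix $\gamma$ multiplies $\delta$ by a unit $\chi$, namely $\gamma^2$ or $\det\gamma$. Thus $f=\chi f_U$ on $U$, and
\[
(\phi,\rho):X\to\{(w,y)\in W\times S\,|\,\delta(w)=f(y)\}
\]
is an isomorphism. The scheme $f=0$ is smooth and is isomorphic to $X^G\cong\A^1_\C$. By {\it Theorem\,\ref{plane}(b)}, $f$ is a variable of $\C[S]$. Therefore $X\cong W\times\A^1_\C$.
\end{proof}

\begin{lemma}\label{complex} Let $X$ be a smooth contractible complex affine variety of dimension $n\le4$ which is dominated by an affine space. Every nontrivial action of $G=SL_2(\C)$ on $X$ is linearizable.
\end{lemma}

\begin{proof}
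An affine $G$-variety has no one-dimensional orbit, so $\dim X\quo G\le n-2$. If $\dim X\quo G\le1$, apply the slice theorem or {\it Theorem\,\ref{KS}}. It remains to consider $n=4$ and $\dim X\quo G=2$. Then all orbits have dimension at most two. Let $T$ be a maximal torus and $N$ its normalizer. The stabilizer of a closed orbit is reductive of positive dimension, so it is conjugate to $T$, $N$ or $G$. By Smith theory, $X^T$ is acyclic and $X^N$ is $\Z/2$-acyclic.

Suppose that $X^G=\emptyset$. Then every orbit is two-dimensional and closed. The morphism $G\times^NX^T\to X$ is then bijective, hence an isomorphism. So $X$ is a bundle with connected fibers over $G/N$. This is impossible, since $\pi_1(G/N)=\Z/2$ and $X$ is simply connected.

Choose $x\in X^G$ and let $V=T_xX$. Since $\dim V\quo G=2$, the representation $V$ is $V_1\oplus V_0^2$ or $V_2\oplus V_0$. In both cases $V^N=V^G$. As $X^N$ is smooth and connected, this gives $X^N=X^G$. In particular, all fixed points have the same type, and $N$ is not a stabilizer.

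If $V=V_1\oplus V_0^2$, the closed embedding $X^G\to X\quo G$ is surjective for reasons of dimension. So all closed orbits are fixed points. If $V=V_2\oplus V_0$, then $X^G$ is a smooth $\Z/2$-acyclic affine curve, hence a line. The other closed orbits have stabilizer $T$, and $T$ acts trivially on their slices because there is no three-dimensional orbit. In either case {\it Lemma\,\ref{local-global}} applies.
\end{proof}

\subsection{Descent}

\begin{lemma}\label{cubics} Over $\bar k$, every $SL_2$-equivariant automorphism of the variety $V_3$ is multiplication by a scalar.
\end{lemma}

\begin{proof}
Such an automorphism $\psi$ fixes the origin and preserves the ring of invariants $\bar k[\Delta]$, where $\Delta$ is the discriminant. So $\Delta\circ\psi$ is a scalar multiple of $\Delta$. Suppose that $\psi$ has degree $d>1$. Its top homogeneous part $\psi_d$ is equivariant and satisfies $\Delta\circ\psi_d=0$.

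The binary cubic $v=x^3+y^3$ is fixed by a diagonal element of order three. Hence $\psi_d(v)=ax^3+by^3$, and $ab=0$ because the discriminant vanishes. The element $(x,y)\mapsto\sqrt{-1}\,(y,x)$ of $SL_2$ has $v$ as an eigenvector. By homogeneity it preserves the space $\bar k\cdot\psi_d(v)$, which forces $a=b=0$. The scalar multiples of the orbit of $v$ are dense in $V_3$, so $\psi_d=0$, a contradiction. Thus $\psi$ is linear, and it is a scalar by Schur's lemma.
\end{proof}

\begin{lemma}\label{descent} Let a connected semisimple $k$-group $G$ act nontrivially on an affine $k$-variety $X$ of dimension at most four. If the action is linearizable over $\bar k$, then it is linearizable over $k$.
\end{lemma}

\begin{proof}
We may assume that the action is faithful. The fixed locus $X^G$ is a form of $\A^r$ with $r\le2$, so it has a $k$-point $x$. Write $T_xX=W\oplus k^r$ with $W^G=0$. We identify $X_{\bar k}$ with $W_{\bar k}\oplus\bar k^r$ and let $p$ be the projection to $W_{\bar k}$. The classification of representations of dimension at most four shows that $W_{\bar k}$ is either $V_3$ or one of the representations in {\it Lemma\,\ref{FFT}}.

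Suppose that $W_{\bar k}=V_3$. By {\it Lemma\,\ref{cubics}}, exactly one equivariant isomorphism $X_{\bar k}\to W_{\bar k}$ has the identity as its differential at $x$. It is Galois invariant, so it is defined over $k$.

In the remaining cases put
\[
A=k[X]^G\,,\quad E=\End_G(W)\,,\quad M=\Mor_G(X,W)\,.
\]
By {\it Lemma\,\ref{FFT}} and {\it Theorem\,\ref{plane}(a)}, $A$ is a polynomial ring in at most two variables. Moreover, $M_{\bar k}$ is free over $(E\otimes A)_{\bar k}$ with basis $p$. Therefore $M$ is a projective $E\otimes A$-module of rank one.

Suppose that $W_{\bar k}=V_1^2$. Then $r=0$, $A\cong k^{[1]}$ and $E$ is a quaternion algebra. The ring $E\otimes A$ is either a noncommutative principal ideal domain or $M_2(A)$, so $M$ has a basis $\phi$. Over $\bar k$ we have $\phi(w)=\gamma(\delta(w))w$ for some $\gamma\in GL_2(\bar k[\delta])$. This map multiplies $\delta$ by the constant $c=\det\gamma$, and its inverse is $w\mapsto\gamma(\delta(w)/c)^{-1}w$. Hence $\phi:X\to W$ is an isomorphism.

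In all other cases $E$ is a product of fields. So $M$ again has a basis $\phi$, and now $\phi=\gamma p$ for a constant $\gamma\in E_{\bar k}^*$. If $r=0$, then $\phi$ is an isomorphism. If $W$ has no nonconstant invariants, then $\phi$ and the quotient morphism give an isomorphism $X\to W\times\Spec A$.

The only case left is $X_{\bar k}=V_2\oplus V_0$. Choose $\delta$ defined over $k$, and let $f=\delta\circ\phi\in A$. The curve $f=0$ in $\Spec A$ is a form of $\A^1$. By {\it Theorem\,\ref{plane}(a),(b)}, $A=k[f,t]$ for some $t$. Over $\bar k$, the function $t$ is a nonzero multiple of the coordinate on $V_0$ plus a polynomial in $f$. Therefore $(\phi,t):X\to W\oplus k$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{linearization}]
Assume that $\bar k\subset\C$, as in {\it Section\,\ref{cells}}. The complex group is generated by images of $SL_2(\C)$, and one of these acts nontrivially. By {\it Lemma\,\ref{complex}}, $X_\C$ is an affine space. By {\it Theorem\,\ref{KPP}}, the action of the whole group is linearizable over $\C$, and hence over $\bar k$. Now apply {\it Lemma\,\ref{descent}}.
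\end{proof}

\begin{corollary}\label{cancellation} Let $G$ be a connected semisimple $k$-group and let $n\le4$.
\begin{itemize}
\item[{\bf (a)}] Every action of $G$ on $\A^n_k$ is linearizable.
\item[{\bf (b)}] If $X\times\A^m_k$ is a form of $\A^{n+m}$ and $G$ acts nontrivially on $X$, then $X\cong\A^n_k$.
\item[{\bf (c)}] Let $Y\subset\A^4_k$ be the Russell cubic $x+x^2y+z^2+t^3=0$. Then $Y\times\A^1_k$ has a nontrivial $SL_2$-action if and only if $Y\times\A^1_k\cong\A^4_k$.
\end{itemize}
\end{corollary}

\begin{proof}
All of these varieties are cells. For (c), the variety $Y$ is defined over $\Q$, and $Y_\C$ is smooth and contractible. By \cite{Pol}, a group generated by $\G_a$-actions is transitive on $Y_\C\times\A^1_\C$, so this cylinder is dominated by an affine space.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Twisting Theorem}
\subsection{Main definition}
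From now on, $H$ is a quaternion algebra over $k$, with basis $1,i,j,ij$ and relations
\[
i^2=\alpha\,,\quad j^2=\beta\,,\quad ji=-ij\qquad(\alpha,\beta\in k^*)\,.
\]
Its reduced norm is $\nu(a)=\bar aa$. If $H$ is a division algebra, then $\nu$ is anisotropic. Otherwise $H\cong M_2(k)$ and $\nu=\det$. The group $G=SL_1(H)$ acts on $H$ by left multiplication, and $H_{\bar k}\cong V_1^2$ as a representation. Let
\[
R=k[q,s]\cong k^{[2]}\quad{\rm and}\quad H_R=H\otimes R\,.
\]

\begin{definition}
A {\bf normed module} is a pair $(P,\eta)$, where $P$ is a finitely generated projective left $H_R$-module of rank four over $R$, and $\eta:P\to R$ is a quadratic form such that
\begin{enumerate}
\item $\eta(av)=\nu(a)\eta(v)$ for all $a\in H_R$ and $v\in P$, and
\item the values of $\eta$ generate the unit ideal of $R$.
\end{enumerate}
With $P^*=\Hom_R(P,R)$, the {\bf twisted space} of $(P,\eta)$ is
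\[
X(P,\eta)=\Spec\bigl(\Sym_R(P^*)/(\eta-q)\bigr)\,.
\]
This is the hypersurface $\eta(v)=q$ in the total space of $P$, and $G$ acts on it by left multiplication.
\end{definition}

The ideal in condition (2) is generated by the coefficients of $\eta$, so the definition is compatible with field extensions. The basic example is $X(H_R,c\nu)$ for $c\in k^*$. Eliminating $q$ shows that this is the representation $H\oplus k$.

\subsection{The Twisting Theorem}

\begin{theorem}\label{twisting} {\bf (Twisting Theorem)} Let $(P,\eta)$ be a normed module and let $X=X(P,\eta)$.
\begin{itemize}
\item[{\bf (a)}] $k[X]=k[s]^{[4]}$. In particular, $X\cong\A^5_k$.
\item[{\bf (b)}] The $G$-action on $X$ is linearizable over every extension of $k$ which splits $H$.
\item[{\bf (c)}] Let $n\ge0$ and let $G$ act trivially on $\A^n_k$. The action on $X\times\A^n_k$ is linearizable over $k$ if and only if $P$ is a free $H_R$-module.
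\end{itemize}
\end{theorem}

We begin with three lemmas.

\begin{lemma}\label{split} Let $(P,\eta)$ be a normed module and let $X=X(P,\eta)$.
\begin{itemize}
\item[{\bf (a)}] If $H$ is split, then $(P,\eta)\cong(H_R,\nu)$.
\item[{\bf (b)}] $k[X]$ is a domain of dimension five, and $k[X]^G=R$.
\item[{\bf (c)}] The natural map $\Hom_{H_R}(P,H_R)\to\Mor_G(X,H)$ is an isomorphism of right $H_R$-modules.
\end{itemize}
\end{lemma}

\begin{proof}
If $H$ is split, Morita equivalence and {\it Theorem\,\ref{plane}(c)} show that $P$ has a basis $v$ over $H_R$. Then $\eta(v)\in R^*=k^*$. Every scalar is a determinant, so we can arrange that $\eta(v)=1$. This gives (a). Parts (b) and (c) can be checked over $\bar k$, where they follow from (a) and {\it Lemma\,\ref{FFT}}.
\end{proof}

\begin{lemma}\label{ideal} Let $H$ be a division algebra. Every normed module is isomorphic to a pair $(I,\nu/h)$, where $I\subset H_R$ is a left ideal, $h\in k[s]\cap I$ is nonzero, and the field $k[s]/(p)$ splits $H$ for each prime factor $p$ of $h$.
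\end{lemma}

\begin{proof}
Let $K=k(s)$. Then $H_K$ is a division algebra, so $H_K[q]$ is a principal ideal domain and $P\otimes_{k[s]}K$ is free of rank one over it. Choosing a basis embeds $P$ in $H_K[q]$. After multiplying by an element of $K^*$, the image is a left ideal $I\subset H_R$ which is not contained in $pH_R$ for any prime $p\in k[s]$.

The extension of $\eta$ to $H_K[q]$ equals $\eta(1)\nu$, and $\eta(1)$ is a unit of $K[q]$ by condition (2). So $\eta=\nu/h$ with $h\in K^*$. The values of $\nu$ on $I$ generate $hR$, which shows that $h\in K\cap R=k[s]$. Since $\nu(a)=\bar aa\in I$ for $a\in I$, we also have $h\in I$.

Let $p$ be a prime factor of $h$, and let $\kappa=k[s]/(p)$. An element of $I\setminus pH_R$ gives a nonzero element of $H_\kappa[q]$ of norm zero. Hence $H_\kappa$ is not a division algebra.
\end{proof}

The algebra $H[s]$ is not a matrix algebra. The next lemma identifies it with $M_2(k[s])$ as a module, in a way which respects multiplication to second order along $h=0$.

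\begin{lemma}\label{theta} Let $h\in k[s]$ be nonconstant, and assume that $k[s]/(p)$ splits $H$ for each prime factor $p$ of $h$. There is an isomorphism of $k[s]$-modules
\[
\theta:H[s]\to M_2(k[s])
\]
whose reduction modulo $h^2$ is an isomorphism of algebras.
\end{lemma}

\begin{proof}
Let $A=k[s]/(h^2)$. By Hensel's lemma, each local factor of $A$ contains a copy of its residue field. So there is an $A$-algebra isomorphism $\bar\theta:H_A\to M_2(A)$. We must lift it, and for this we compute its determinant with respect to $1,i,j,ij$ and the matrix units.

An algebra isomorphism carries $\nu$ to $\det$. These two quadratic forms have Gram determinants $(\alpha\beta)^2$ and $1/16$. Hence $\det\bar\theta=\pm4\alpha\beta$ in each local factor of $A$. The sign can be read after mapping that factor to $\bar k$. Any two isomorphisms $H_{\bar k}\to M_2(\bar k)$ differ by an inner automorphism, and inner automorphisms have determinant one. So the sign is the same in all factors, that is, $\det\bar\theta\in k^*$.

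Let $\theta_0:H\to M_2(k)$ be a $k$-linear map with the same determinant. Then $\bar\theta\theta_0^{-1}\in SL_4(A)$. Since $A$ is a product of local rings, this matrix is a product of elementary matrices. It therefore lifts to $SL_4(k[s])$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{twisting}]
Part (b) follows from {\it Lemma\,\ref{split}(a)}, as does part (a) when $H$ is split.

For part (a) in general, assume that $(P,\eta)=(I,\nu/h)$ as in {\it Lemma\,\ref{ideal}}. If $h$ is constant, then $I=H_R$ and $X=H\oplus k$. Otherwise choose $\theta$ as in {\it Lemma\,\ref{theta}}, and extend it $R$-linearly. There is a quadratic form $Q$ on $2\times2$ matrices, with coefficients in $k[s]$, such that
\begin{equation}\label{congruence}
\nu(\theta^{-1}b)=\det b-h^2Q(b)\,.
\end{equation}

We first find a basis of $J=\theta(I)$. This module contains $hM_2(R)$, and $\theta$ is multiplicative modulo $h$. So $J$ is a left ideal of $M_2(R)$. It consists of the matrices whose rows lie in a submodule $\Lambda$ with $hR^2\subset\Lambda\subset R^2$. Since $\Lambda\oplus\Lambda\cong I$ is projective over $R$, the module $\Lambda$ is free. Therefore
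\[
J=M_2(R)\,g
\]
for a matrix $g$ whose determinant divides $h^2$. The values of $\det$ on $J$ generate the ideal $(\det g)$, and the values of $\nu$ on $I$ generate $(h)$. By (\ref{congruence}) these ideals agree modulo $h^2$. Both contain $h^2$, so they are equal. After scaling a row of $g$ we have $\det g=h$. We write $g=g(q)$, suppressing $s$, and let $g^*(q)$ be the adjugate matrix.

The map $m\mapsto\theta^{-1}(mg)$ is an isomorphism of $R$-modules $M_2(R)\to I$. By (\ref{congruence}), the ring $B=k[X]$ is thus generated by $s$, $q$ and the four entries of a matrix $m$, subject to one relation:
\begin{equation}\label{relation}
\det m=q+hQ(b)\,,\quad{\rm where}\quad b=m\,g(q)\,.
\end{equation}
Put $q'=\det m$. Over the field of fractions of the domain $B$, define
\[
m'=b\,g(q')^{-1}=h^{-1}b\,g^*(q')\,.
\]
There is a matrix $\Gamma$ with entries in $k[s,q,q']$ such that $g^*(q')-g^*(q)=(q'-q)\Gamma$. Since $b\,g^*(q)=hm$ and $q'-q=hQ(b)$, we obtain
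\begin{equation}\label{new-matrix}
m'=m+Q(b)\,b\,\Gamma\,.
\end{equation}
In particular, the entries of $m'$ lie in $B$. Let $B'\subset B$ be the subalgebra generated by $s$ and these entries. Then $B'$ contains, in turn,
\[
q'=h^{-1}\det b=\det m'\,,\qquad b=m'g(q')\,,\qquad q=q'-hQ(b)\,.
\]
By (\ref{new-matrix}) it also contains the entries of $m$. So $B'=B$. A domain of dimension five with five generators is a polynomial ring in them, and part (a) follows.

For part (c), if $P$ is free then $(P,\eta)\cong(H_R,c\nu)$ for some $c\in k^*$, and $X\cong H\oplus k$. Conversely, suppose that $X\times\A^n_k$ is a representation. Representations which are isomorphic over $\bar k$ are isomorphic over $k$, so $X\times\A^n_k\cong H\oplus k^{n+1}$. It follows that
\[
\Mor_G(X\times\A^n_k,H)=\Mor_G(X,H)\otimes k^{[n]}
\]
is free over $H_R\otimes k^{[n]}$. Setting the $n$ variables equal to zero shows that $\Mor_G(X,H)$ is free over $H_R$. By {\it Lemma\,\ref{split}(c)}, its dual $P$ is free.
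\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Classification Theorem}
In this section and the next, $H$ is a division algebra. Note that an action of $G=SL_1(H)$ is faithful if and only if $-1$ acts nontrivially.

Two normed modules $(P,\eta)$ and $(P',\eta')$ are {\bf equivalent} if there exist a $k$-automorphism $\varphi$ of $R$ with $\varphi(q)=cq$, $c\in k^*$, and an $H$-linear, $\varphi$-semilinear bijection $\Phi:P'\to P$ such that
\[
\varphi(\eta'(v))=c\,\eta(\Phi v)\quad{\rm for\ all}\ v\in P'\,.
\]

\begin{theorem}\label{classification} {\bf (Classification Theorem)} Let $H$ be a quaternion division algebra over $k$ and let $G=SL_1(H)$.
\begin{itemize}
\item[{\bf (a)}] Let $G$ act faithfully on a five-dimensional cell $X$ which has a $k$-point. Then $X$ is equivariantly isomorphic to a twisted space. In particular, $X\cong\A^5_k$.
\item[{\bf (b)}] Two twisted spaces are equivariantly isomorphic if and only if their normed modules are equivalent.
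\end{itemize}
Thus the conjugacy classes of faithful $G$-actions on $\A^5_k$ correspond bijectively to the equivalence classes of normed modules.
\end{theorem}

Let $T\subset G$ be a maximal torus defined over $k$, and let $N$ be its normalizer. The weights of $T_{\bar k}$ are integers, and the Galois group acts on them by signs.

\begin{lemma}\label{parity} In a representation of $N$ defined over $k$, each odd weight has even multiplicity.
\end{lemma}

\begin{proof}
Suppose that the weight $2l+1>0$ has multiplicity $e$. The sum $W$ of the weight spaces for $\pm(2l+1)$ is $N$-stable and defined over $k$. The representation $\Sym^l(\mathfrak g/\mathfrak t)$ has weights $2l,2l-4,\hdots,-2l$, each occurring once. Hence the weights $\pm1$ have multiplicity $e$ in $W\otimes\Sym^l(\mathfrak g/\mathfrak t)$.

Let $W'$ be the sum of these two weight spaces. It is defined over $k$, and over $\bar k$ it is a sum of $e$ copies of the irreducible $N$-module $V_1$. Therefore $\Hom_N(W',H)$ has dimension $2e$ over $k$. It is a right vector space over $H$, so its dimension is divisible by four.
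\end{proof}

\begin{lemma}\label{geometric} Under the hypotheses of {\it Theorem\,\ref{classification}(a)}, $X_{\bar k}\cong V_1^2\oplus V_0$ equivariantly.
\end{lemma}

\begin{proof}
Assume that $\bar k\subset\C$, as in {\it Section\,\ref{cells}}. By Smith theory, $X_\C^T$ is acyclic and $X_\C^N$ is nonempty. So the $T$-weights of the tangent space are the same at all points of $X^T$, and they are symmetric about zero. At least one is odd, because $-1$ acts nontrivially. Thus $\dim X^T$ is $1$ or $3$. At a point of $X^T\setminus X^G$, the tangent space of the orbit has weights $\pm2$. Consequently, $X^T=X^G$ whenever all nonzero weights are odd.

We claim that $X^N$ has a $k$-point. If $\dim X^T=3$, the two nonzero weights are odd, so $X^G=X^T$. Since $\dim X\quo G\le3$, the closed embedding $X^G\to X\quo G$ is an isomorphism. The image of a $k$-point of $X$ then gives a $k$-point of $X^G$. If $\dim X^T=1$, then $X^T$ is a form of $\A^1$, hence equals $\A^1_k$. The group $N/T$ has order two, so it fixes a $k$-point of this line.

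By {\it Lemma\,\ref{parity}}, applied to the tangent space at such a point, the weights are $d,d,-d,-d,0$ with $d$ odd. Therefore $X^G=X^T$ is a line, and the tangent representation along it is $V_1^2\oplus V_0$.

Now work over $\C$. For a prime $p$, the fixed locus of $\mu_p\subset T$ is smooth and connected. It contains $X^G$ and has dimension one there, so it equals $X^G$. Every nontrivial reductive subgroup of $SL_2(\C)$ contains a conjugate of some $\mu_p$. Hence each closed orbit is a fixed point or a free orbit, and {\it Lemma\,\ref{local-global}} applies.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{classification}]
By {\it Lemma\,\ref{geometric}}, we may identify $X_{\bar k}$ with $H_{\bar k}\oplus\bar k$. Its ring of invariants is $\bar k[q_0,s_0]$, where $q_0$ is the norm of the first component and $s_0$ is the second component. So $A=k[X]^G\cong k^{[2]}$ by {\it Theorem\,\ref{plane}(a)}. By {\it Lemma\,\ref{FFT}}, $M=\Mor_G(X,H)$ is a projective right $H_A$-module of rank one. Let $P=\Hom_{H_A}(M,H_A)$, which is a left $H_A$-module.

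Evaluation of covariants defines an equivariant morphism from $X$ to the total space $\Spec\Sym_A(P^*)$ of $P$. Over $\bar k$ it is the map $(v,s_0)\mapsto(v,\nu(v),s_0)$. So it is a closed embedding, and its ideal becomes $(\nu-q_0)$ over $\bar k$. The elements of this ideal of degree at most two therefore form an invertible $A$-module, which is free. A generator becomes a constant multiple of $\nu-q_0$ over $\bar k$. We can thus write it as $\eta-q$, where $q\in A$ and $\eta$ is a quadratic form on $P$.

The curve $q=0$ in $\Spec A$ is a form of $\A^1$. By {\it Theorem\,\ref{plane}(a),(b)}, $A=k[q,s]$ for some $s$. The pair $(P,\eta)$ is a normed module because it is one over $\bar k$, and $X=X(P,\eta)$. Together with the Twisting Theorem, this gives (a).

The ring $A$, the module $P$ and the embedding of $X$ were constructed from the action alone. The generator $\eta-q$ is unique up to a factor in $k^*$. By {\it Lemma\,\ref{split}}, applying the construction to a twisted space returns the given module and equation. So an equivariant isomorphism of twisted spaces induces an equivalence of normed modules. The converse is clear, and (b) follows.
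\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{examples}
\subsection{Actions from rational curves on a sphere}
Let $H(q)=H\otimes k(q)$ and $\pi=s^2-\alpha$. Consider elements $u\in H(q)$ with $u^2=\alpha$. Since $\alpha$ is not a square, $u$ is a pure quaternion and $\nu(s-u)=\pi$. We regard $u$ as a parametrized rational curve on a quadric in the three-dimensional space of pure quaternions. For Hamilton's quaternions, this quadric is the unit sphere. Define the left ideal
\[
I_u=H_R\cap H(q)[s]\cdot(s-u)\,,
\]
noting that $\pi=(s+u)(s-u)\in I_u$.

\begin{proposition}\label{curves} Let $u,u'\in H(q)$ satisfy $u^2=u'^2=\alpha$.
\begin{itemize}
\item[{\bf (a)}] $(I_u,\nu/\pi)$ is a normed module. Denote its twisted space by $X_u$.
\item[{\bf (b)}] The action on $X_u\cong\A^5_k$ is linearizable if and only if $u$ is constant.
\item[{\bf (c)}] Suppose that the curve $u$ lies in no affine plane of pure quaternions. If $X_u\cong X_{u'}$ equivariantly, then $u'(cq)=\pm\epsilon^{-1}u(q)\epsilon$ for some $c\in k^*$ and $\epsilon\in H^*$.
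\end{itemize}
\end{proposition}

\begin{proof}
(a) The module $H_R/I_u$ is killed by $\pi$ and has no $k[q]$-torsion. It is therefore free over $R/(\pi)=k(\sqrt\alpha)[q]$, and has projective dimension one over $R$. So $I_u$ is projective over $R$. Since $H$ is a separable algebra, $I_u$ is also projective over $H_R$.

The values of $\nu$ on $I_u$ generate an ideal $\mathfrak a\subset\pi R$. Over $\bar k$ the module $I_u$ is free of rank one, so $\mathfrak a$ becomes principal. It contains $\pi^2$, and it contains $d^2\pi$, where $d\in k[q]$ is a denominator of $u$. Hence $\mathfrak a=\pi R$.

(b) If $u$ is constant, then $I_u=H_R(s-u)$ is free. Conversely, let $I_u=H_Rv$. Then $\nu(v)\in k^*\pi$. Since $\nu$ is anisotropic, it doubles the degrees in $q$ and in $s$. So $v\in H[s]$ and $v$ has degree one. As $v$ is a left multiple of $s-u$, we get $u\in H$. Now apply {\it Theorem\,\ref{twisting}(c)}.

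(c) By the Classification Theorem, $I_u\cong\varphi(I_{u'})$ as $H_R$-modules, where $\varphi(q)=cq$ and $\varphi(s)=as+b$ for some $a,c\in k^*$ and $b\in k[q]$. We have
\[
\varphi(I_{u'})=H_R\cap H(q)[s]\cdot(s-v)\,,\quad{\rm where}\quad v=a^{-1}(u'(cq)-b)\,.
\]
An isomorphism $I_u\to\varphi(I_{u'})$ is right multiplication by a nonzero element $z\in H\otimes k(q,s)$. After tensoring with $k(q)$, it carries a generator to a generator. Hence $(s-u)z=\epsilon(s-v)$ for some $\epsilon\in H(q)^*$. The elements
\[
\pi z=(s+u)\epsilon(s-v)\quad{\rm and}\quad\varphi(\pi)z^{-1}=a^2(s-\bar v)\epsilon^{-1}(s-u)
\]
lie in $H_R$. Their leading coefficients in $s$ show that $\epsilon$ is a unit of $H[q]$, so $\epsilon\in H^*$. The coefficient of $s$ in $\pi z$ then shows that
\[
w=\epsilon^{-1}u\epsilon-a^{-1}u'(cq)\in H[q]\,.
\]
Both terms of $w$ have constant norm, so neither has a pole at $q=\infty$. Thus $w$ is a constant pure quaternion. Since $\epsilon^{-1}u\epsilon$ and $\epsilon^{-1}u\epsilon-w$ have constant norms, the scalar product of $\epsilon^{-1}u\epsilon$ with $w$ is constant. The hypothesis on $u$ forces $w=0$. Squaring the resulting equation gives $a^2=1$.
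\end{proof}

\subsection{Families of actions}
For $p\in k[q]$, put $e=q^2-\alpha p^2$ and
\[
u_p=(q+pi+j)\,i\,(q+pi+j)^{-1}=\frac{(e+\beta)\,i-2\alpha p\,j-2q\,ij}{e-\beta}\,.
\]
This curve is the image of the graph of $p$ under inverse stereographic projection.

\begin{corollary}\label{families} Each polynomial $p\in k[q]$ defines a nonlinearizable action of $SL_1(H)$ on $X_{u_p}\cong\A^5_k$. If $\deg p\ge2$, and $\tilde p\in k[q]$ defines a conjugate action, then $\tilde p(q)=\pm p(\pm q)$.
\end{corollary}

\begin{proof}
The curve $u_p$ is nonconstant, which gives the first assertion. If $\deg p\ge2$, then $1,q,p,e$ are linearly independent, so $u_p$ lies in no plane. By {\it Proposition\,\ref{curves}(c)}, $u_{\tilde p}(cq)=\tau(u_p(q))$ for an isometry $\tau$ of the pure quaternions.

Both curves take the value $i$ at $q=\infty$. So $\tau$ fixes $i$ and preserves the span of $j$ and $ij$. The coefficient of $i$ determines the denominator $e-\beta$, and therefore
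\[
\alpha\tilde p(cq)\,j+cq\,ij=\alpha p(q)\,\tau(j)+q\,\tau(ij)\,.
\]
The terms of degree $\deg p$ show that $\tau(j)\in kj$. Hence $\tau(j)=\pm j$ and $\tau(ij)=\pm ij$. It follows that $c=\pm1$ and $\tilde p(cq)=\pm p(q)$.
\end{proof}

Combining this with {\it Corollary\,\ref{cancellation}(a)} and {\it Theorem\,\ref{twisting}(c)} gives the following.

\begin{corollary}\label{threshold} Assume that $k$ admits a quaternion division algebra, as do $\R$, number fields, $p$-adic fields and $\C(x,y)$. Some connected semisimple $k$-group has a nonlinearizable action on $\A^n_k$ if and only if $n\ge5$.
\end{corollary}

\subsection{An explicit action of $SU(2)$ on $\R^5$}
Take $\alpha=\beta=-1$ and $k\subset\R$, so that $G(\R)=SU(2)$ and $\pi=s^2+1$. The polynomial
\[
\textstyle\sigma=s\left(1+\frac12\pi+\frac38\pi^2+\frac5{16}\pi^3\right)
\]
satisfies $\sigma^2=-1+\pi^4\lambda$ for some $\lambda\in\Q[s]$. For $a=a_0+a_1i+a_2j+a_3ij$, put
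\[
\theta(a)=\begin{pmatrix}a_0+b_1&-a_2-b_3\\ a_2-b_3&a_0-b_1\end{pmatrix}\,,\quad{\rm where}\quad
\begin{pmatrix}b_1\\ b_3\end{pmatrix}=\begin{pmatrix}\sigma&\pi^2\lambda\\ \pi^2&\sigma\end{pmatrix}\begin{pmatrix}a_1\\ a_3\end{pmatrix}.
\]
The last square matrix has determinant $-1$, and $\theta$ is as in {\it Lemma\,\ref{theta}} with $h=\pi$.

For $p=0$, the ideal $I_{u_0}$ is defined by $a(q+j)(s+i)\equiv0$ modulo $\pi$. Equivalently, $\theta(a)$ kills the column vector with entries $q,1$ modulo $\pi$. So the matrix $g$ in the proof of the Twisting Theorem can be taken to have rows $(1,-q)$ and $(0,\pi)$. Identify $\A^5_k$ with the space of pairs $(m,s)$, where $m$ is a $2\times2$ matrix, and define
\[
\Psi:\A^5_k\to H\oplus k\,,\qquad\Psi(m,s)=\left(\theta^{-1}\left(m\begin{pmatrix}1&-\det m\\ 0&s^2+1\end{pmatrix}\right),\,s\right).
\]
That proof shows that $\gamma\mapsto\Psi^{-1}\gamma\Psi$ is a polynomial action of $G$ on $\A^5_k$, isomorphic to $X_{u_0}$. The map $\Psi$ is an isomorphism away from $s^2+1=0$, so it is a diffeomorphism of $\R^5$. This action of $SU(2)$ is therefore linearized by a birational diffeomorphism, and also by a complex polynomial automorphism, but by no real polynomial automorphism.

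\subsection{Symplectic groups}
For $l\ge1$, let $G_l$ be the group of matrices $\gamma\in M_l(H)$ with $\bar\gamma^{\,t}\gamma=1$. It is a form of $Sp_{2l}$. For Hamilton's quaternions it is the compact group $Sp(l)$.

\begin{proposition} The group $G_l$ has a nonlinearizable action on $\A^{4l+1}_k$ which is linearizable over $\bar k$.
\end{proposition}

\begin{proof}
Let $(P,\eta)$ be a normed module with $P$ not free. Let $X$ be the hypersurface $\eta(v_1)+\cdots+\eta(v_l)=q$ in the total space of $P^l$, on which $G_l$ acts by left multiplication. Over $\bar k$ it is the representation $H_{\bar k}^l\oplus\bar k$.

In the notation of the proof of the Twisting Theorem, $k[X]$ is generated by $s$, $q$ and the entries of matrices $m_1,\hdots,m_l$. With $b_t=m_tg(q)$ and $q'=\sum_t\det m_t$, relation (\ref{relation}) becomes $q'=q+h\sum_tQ(b_t)$. Put
\[
m_t'=b_t\,g(q')^{-1}=m_t+\bigl(Q(b_1)+\cdots+Q(b_l)\bigr)\,b_t\,\Gamma\,.
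\]
Then $q'=\sum_t\det m'_t$. From $s$ and the $m_t'$ we therefore recover $q'$, the $b_t$, $q$ and the $m_t$, in that order. So $X\cong\A^{4l+1}_k$.

By {\it Lemma\,\ref{FFT}}, $k[X]^{G_l}=R$ and $\Mor_{G_l}(X,H^l)=\Hom_{H_R}(P,H_R)$. This module is not free, whereas the corresponding module for $H^l\oplus k$ is free.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further Directions}

\subsection{The adjoint group} The Classification Theorem leaves aside the actions in which $-1$ acts trivially. A test case is the hypersurface
\[
Z:\quad a^2+b^2+c^2+x+x^2y+t^3=0
\]
in $\A^6_k$, on which $SO_3$ acts through $a,b,c$. Its fixed surface is not factorial, so the action is not linearizable.

\begin{question} Is $Z$ isomorphic to $\A^5_k$ for some field $k$ of characteristic zero? Does any form of $SO_3$ have a nonlinearizable action on $\A^5_k$?
\end{question}

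\subsection{Cancellation with symmetry} Cancellation holds for fourfolds with a nontrivial semisimple action, by {\it Corollary\,\ref{cancellation}}. It also holds for fivefolds with a faithful action of an anisotropic form of $SL_2$, by {\it Theorem\,\ref{classification}}. Both proofs depend on the quotient having dimension at most two.

\begin{question} Is there a variety $X$ with a nontrivial $SL_2$-action such that $X\times\A^1_k$ is an affine space and $X$ is not?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
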